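\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}

\title[Endpoint well-posedness for a system of periodic qDNLS]
{Endpoint well-posedness for a system of periodic quadratic derivative
nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Colin--Colin model of laser-plasma interaction on $\T^d$.
Hirayama, Kinoshita, and Okamoto found the Sobolev regularity required by an
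iteration argument, up to several endpoints. We prove well-posedness at all
remaining endpoints with $d\ne2,4$: in the energy space for $d=3$, and at the
scaling critical regularity for $d\ge5$. The three dimensional result comes
from a bilinear estimate with no derivative loss, which we prove by incidence
geometry. At the remaining endpoint for $d=2$, we show that the flow map is not
$C^3$ for a residual set of coefficients. The endpoint for $d=4$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the system
\begin{equation}\label{sys}
\begin{cases}
(i\partial_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\partial_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\partial_t+\gamma\Delta)w=\nabla(u\cdot\overline v),
\end{cases}
\qquad t>0,\ x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
which Colin and Colin \cite{CC} proposed to describe a laser in a plasma.
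The coefficients $\alpha,\beta,\gamma$ are real and nonzero, the unknowns take
values in $\C^d$, and the data belong to $\HH^s:=H^s(\T^d;\C^d)^3$. Scaling
singles out the regularity $s_c=\frac d2-1$, and the resonances are governed by
\[
\mu=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\widetilde\kappa=(\alpha-\gamma)(\beta+\gamma),\qquad
\kappa=(\alpha-\beta)\widetilde\kappa .
\]
Note that $\alpha=\beta$ implies $\mu<0$.

We first recall what is known. If $\widetilde\kappa=0$, iteration fails in every
$\HH^s$; see \cite{HKO}, and \cite{HKO22,Ak,KO} for further results in that
case. Suppose that $\widetilde\kappa\ne0$, and put
\[
s_*=\max\{s_c,0\}\ \text{ if }\mu>0,\qquad
s_*=\max\{s_c,1\}\ \text{ if }\mu\le0 .
\]
Hirayama, Kinoshita, and Okamoto \cite[Theorems 1.1 and 1.2]{HKO} proved local
well-posedness for $s>s_*$. They also obtained $s=s_*$ in the cases marked
``known'' in Table~\ref{tab}; for $d=1$ and $\mu>0$ they refer to an argument of
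Gr\"unrock. They point out that the energy space $\HH^1(\T^3)$ is an unsolved
case when $\mu<0$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d\ge5$\\ \hline
$\mu>0$ & known & Thm.~\ref{thm:2d} & known & known & known\\ \hline
$\mu=0$ & known & known & known & known & known\\ \hline
$\mu<0$, $\alpha\ne\beta$ & known & known & Thm.~\ref{thm:main} & open & known\\ \hline
$\alpha=\beta$ & known & known & Thm.~\ref{thm:main} & open & Thm.~\ref{thm:main}\\ \hline
\end{tabular}
\smallskip
\caption{The endpoint $s=s_*$ when $\widetilde\kappa\neq0$}\label{tab}
\end{table}

We now state our results. The solution space $X^s([0,T))\subset C([0,T);\HH^s)$
is defined in Section~\ref{sec:sp}.

\begin{thm}[Endpoint case]\label{thm:main}
Assume that $\widetilde\kappa\ne0$ and that
\[
\text{\rm(i)}\ \ d=3,\ s=1,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ d\ge5,\ s=s_c .
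\]
Then \eqref{sys} is locally well-posed in $\HH^s$. More precisely, each datum has
a neighborhood in $\HH^s$ and a time $T>0$ such that, for all data in the
neighborhood, \eqref{sys} has a unique solution in $X^s([0,T))$. The flow map is
real analytic. In case {\rm(i)}, $T$ depends only on the norm of the data.
\end{thm}

This completes the resonant case in every dimension but one.

\begin{cor}\label{cor:iff}
Let $d\ne4$, $\mu\le0$, and $\widetilde\kappa\ne0$. Then \eqref{sys} is locally
well-posed in $\HH^s$ with a $C^2$ flow map if and only if
$s\ge\max\{1,\frac d2-1\}$.
\end{cor}

The conservation laws give a global result, which was known in \cite{HKO} for
$d=3$ under the restriction $\mu\ge0$.

\begin{cor}\label{cor:gwp}
Let $\alpha,\beta,\gamma$ have the same sign and $\alpha\ne\gamma$. Then
\eqref{sys} is globally well-posed for small data in $\HH^1(\T^3)$.
\end{cor}

The two dimensional endpoint behaves differently.

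\begin{thm}\label{thm:2d}
Let $d=2$ and $\mu>0$. If $\alpha/\beta$ is rational, there is no $T>0$ for which
\eqref{sys} has a flow map $\HH^0\to C([0,T];\HH^0)$ of class $C^3$ near the
origin. The same holds for a residual set of $(\alpha,\beta,\gamma)$ in
$\{\mu>0\}$.
\end{thm}

\begin{rem}
We do not settle the case $d=4$, $\mu<0$, $s=1$, nor the coefficients not covered
by Theorem~\ref{thm:2d}. For $d=4$, H\"older's inequality leads to the $L^3$
Strichartz estimate. That estimate is critical and loses exactly
$(\log N)^{1/3}$; see \cite{Wei}.
\end{rem}

Let us describe the main tool. Throughout the paper we put
\[
(\si_1,\si_2,\si_3)=(\alpha,-\beta,-\gamma),\qquad
\Om=\si_1|\xi_1|^2+\si_2|\xi_2|^2+\si_3|\xi_3|^2,
\]
where $\xi_l\in\Z^d$ and $\xi_1+\xi_2+\xi_3=0$. Thus $\widetilde\kappa\ne0$ means
$(\si_1+\si_3)(\si_2+\si_3)\ne0$.

\begin{thm}\label{thm:bil}
Let $d\le3$, $\widetilde\kappa\ne0$, and $\{i,j,k\}=\{1,2,3\}$. For nonnegative
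$f,g\in\ell^2(\Z^d)$ and $\tau\in\Z$, set
\[
B_\tau(\xi_k)=\sum_{\substack{\xi_i+\xi_j=-\xi_k\\ \tau\le\Om<\tau+1}}
f(\xi_i)g(\xi_j).
\]
There is $\delta>0$ such that, for every set $I$ of $M$ consecutive integers,
\[
\sum_{\tau\in I}\|B_\tau\|_{\ell^2}\lesssim M^{1-\delta}\|f\|_{\ell^2}\|g\|_{\ell^2}.
\]
\end{thm}

No frequency localization is assumed, and the coefficients may be irrational.
For $M=1$ the theorem removes the derivative loss. The gain $M^{-\delta}$ is
needed to sum over modulations.

The resonant set is a union of thin spherical shells. Integrality forces an exact
orthogonality relation (Lemma~\ref{lem:orth}), which allows us to adapt the proof
of the $n^{3/2}$ bound for unit distances in $\R^3$ by Kaplan, Matou\v sek,
Safernov\'a, and Sharir \cite{KMSS} and Zahl \cite{Za}; compare also \cite{FPSSZ}.
When $\alpha=\beta$, some of the shells become planes, and the resonant set
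contains large cylinders. We isolate these by the projection argument of Elekes
and T\'oth \cite{ET} and show that they are almost orthogonal. Incidence geometry
was applied to periodic Strichartz estimates by Herr and Kwak \cite{HK}; see also
\cite{LZ}. Two dimensional estimates of the above type appear in \cite{LO,HKO}.
For $d\ge5$ we use a variant of the slab decomposition of Herr, Tataru, and
Tzvetkov \cite{HTT}. Theorem~\ref{thm:2d} is modeled on Kishimoto's result
\cite{Ki} for the cubic equation.

Lossless Strichartz estimates below the critical exponent are the subject of
several very recent preprints \cite{DFGGL,Ya,LSD}, none of which is used here. We
have not been able to consult \cite{LSD}. If it contains the lossless $L^3$
estimate on $\T^3$, then an observation in \cite{HKO} gives a second proof of
Theorem~\ref{thm:main}~(i) for $\kappa\ne0$.

\medskip
\noindent{\bf Notation.}
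Implicit constants may depend on $d,\alpha,\beta,\gamma$, and $s$. The operator
$P_N$ is a Littlewood--Paley projection, and $P_S$ is the sharp Fourier projection
to $S\subset\Z^d$. For $M\ge1$, $Q_{<M}^\si$ is a smooth cutoff to
$|\tau+\si|\xi|^2|\lesssim M$, and $Q^\si_{\ge M}=1-Q^\si_{<M}$. The dyadic pieces
are denoted by $Q_M^\si$, and $\si$ is omitted when it is clear.

Section~\ref{sec:sp} collects known linear and bilinear estimates.
Theorem~\ref{thm:bil} is proved in Section~\ref{sec:bil} and turned into trilinear
estimates in Section~\ref{sec:tri}. Sections~\ref{sec:wp} and~\ref{sec:ip} contain
the positive and the negative results, respectively.

\section{Function spaces and Strichartz estimates}\label{sec:sp}

With the spaces $U^2$ and $V^2$ of \cite{HHK}, define as in \cite{HTT}
\[
\|u\|_{Z^s_\si}^2=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2s}
\|e^{it\si|\xi|^2}\widehat u(t,\xi)\|_{U^2_t}^2 ,
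\]
and define $Y^s_\si$ in the same way with $V^2$. We let $X^s([0,T))$ consist of
the continuous functions on $[0,T)$ which are restrictions of elements of
$Z^s_\alpha\times Z^s_\beta\times Z^s_\gamma$.

We use the following facts from \cite{HHK,HTT}. One has
$Z^s_\si\subset Y^s_\si\subset L^\infty_tH^s_x$. Sharp time cutoffs and $Q_{<M}$
are uniformly bounded on $Y^s_\si$, and conjugation maps $Y^s_\si$ to
$Y^s_{-\si}$. Moreover,
\begin{gather}
\|Q_{\ge M}u\|_{L^2_{t,x}}\lesssim M^{-1/2}\|u\|_{Y^0_\si},\label{mod}\\
\Big\|\int_0^te^{i(t-t')\si\Delta}F(t')\,dt'\Big\|_{Z^s_\si([0,T))}
\lesssim\sup_{\|\phi\|_{Y^{-s}_\si}\le1}
\Big|\int_0^T\!\!\int_{\T^d}F\overline\phi\,dx\,dt\Big|.\label{dual}
\end{gather}
The bound \eqref{dual} is applied to frequency truncations of $F$ and extended by
a limit.

In the next two propositions, all functions are supported in time intervals of
length at most one.

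\begin{prop}[\cite{BD,KV}]
Let $p>2+\frac4d$, and let $C$ be a cube of side $L\ge1$. Then
\begin{equation}\label{str}
\|P_Cu\|_{L^p_{t,x}}\lesssim L^{\frac d2-\frac{d+2}p}\|P_Cu\|_{Y^0_\si}.
\end{equation}
\end{prop}

If $C$ is replaced by its intersection with a slab of width $W\in[1,L]$, then
\eqref{str} holds with an extra factor $(W/L)^\theta$ for some $\theta>0$. This
follows by interpolating \eqref{str}, for a smaller $p$, with Bernstein's
inequality.

\begin{prop}[{\cite[Section 3]{HKO}}]\label{prop:known}
Let $d\ge3$ and $\si,\si'\ne0$. There is $\theta>0$ such that, with
$\omega=(\frac LN+\frac1L)^\theta$,
\begin{align}
\|P_Nu\,P_Lv\|_{L^2_{t,x}}
&\lesssim L^{s_c}\omega\|u\|_{Y^0_\si}\|v\|_{Y^0_{\si'}}
&&(L\le N),\label{HL}\\
\|P_L(P_Nu\,P_{N'}v)\|_{L^2_{t,x}}
&\lesssim L^{s_c}\omega\|u\|_{Y^0_\si}\|v\|_{Y^0_{\si'}}
&&(L\ll N\sim N',\ \si+\si'\ne0).\label{HH}
\end{align}
\end{prop}

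In \cite{HKO}, \eqref{HL} is stated for $\si+\si'\ne0$; the other case follows by
conjugating $v$. The function $Q_{<M}u$ is an average, against a kernel bounded in
$L^1$, of the functions $e^{ir\si\Delta}u(t-r)$, $r\in\R$. Hence
\eqref{str}--\eqref{HH} remain true on $\R\times\T^d$ when modulation cutoffs are
inserted.

\section{Proof of the bilinear estimate}\label{sec:bil}

It suffices to prove Theorem~\ref{thm:bil} for $d=3$. For $\{i,j,k\}=\{1,2,3\}$ we
have $\Om=\Om_{ij}(\xi_i,\xi_j)$, where
\[
\Om_{ij}(x,y)=(\si_i+\si_k)|x|^2+2\si_k\,x\cdot y+(\si_j+\si_k)|y|^2=\Om_{ji}(y,x).
\]
Call the pair $\{i,j\}$ \emph{regular} if $(\si_i+\si_k)(\si_j+\si_k)\ne0$. The
pair $\{1,2\}$ is always regular, and so are the other two unless
$\si_1+\si_2=0$. Let $\eps_0$ be the least nonzero number among $1$, $|\si_l|$,
and $|\si_l+\si_{l'}|$.

\subsection{Counting lemmas}

\begin{lemm}\label{lem:orth}
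Let $q\ge1$ be an integer, and call two numbers \emph{close} if they differ by
less than $\eps_0q^2$. Let $x,x',x''$ lie in one coset of $q\Z^3$, and $y,y'$ in
one coset.
\begin{enumerate}
\item[(i)] If $\Om_{ij}(x,z)$ is close to $\Om_{ij}(x',z)$ for both $z=y$ and
$z=y'$, then $(x-x')\cdot(y-y')=0$.
\item[(ii)] If $\si_i+\si_k\ne0$ and $x,x',x''$ are distinct and collinear, then
the values of $\Om_{ij}(\cdot,y)$ at these points are not pairwise close.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i), the alternating sum of the four values equals
$2\si_k(x-x')\cdot(y-y')\in2\si_kq^2\Z$, and its modulus is less than
$2\eps_0q^2$. In (ii), let $x'$ be the middle point. The value at $x'$ differs
from the linear interpolation of the other two by
$|\si_i+\si_k||x-x'||x'-x''|\ge\eps_0q^2$.
\end{proof}

\begin{lemm}\label{lem:reg}
Let $\{i,j\}$ be regular, and let $X,Y\subset\Z^3$ have $m$ and $n$ points. If $J$
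is an interval of length $M\ge1$, then
\[
\#\{(x,y)\in X\times Y:\Om_{ij}(x,y)\in J\}
\lesssim M^{3/4}(mn)^{3/4}+M^{3/2}(m+n).
\]
\end{lemm}

\begin{proof}
Choose $q\sim M^{1/2}$ with $\eps_0q^2>M$. It is enough to prove the bound
$(mn)^{3/4}+m+n$ when $X$ and $Y$ each lie in one coset of $q\Z^3$, because
H\"older's inequality then sums the $q^6$ pairs of cosets. By symmetry, let
$m\le n$.

Join $x$ and $y$ when $\Om_{ij}(x,y)\in J$. If three points of $X$ were all joined
to three points of $Y$, the two affine hulls would be orthogonal by
Lemma~\ref{lem:orth}~(i). One hull would then be a line, contrary to
Lemma~\ref{lem:orth}~(ii). So three points of $X$ have at most two common
neighbors. Counting such triples and using H\"older's inequality, we see that the
number of edges between $X'\subset X$ and $Y'\subset Y$ is
\begin{equation}\label{kst}
\lesssim\#X'\,(\#Y')^{2/3}+\#Y'.
\end{equation}
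This suffices if $n\ge m^3$. Otherwise take an integer $D\sim m^{3/8}n^{-1/8}$.

Without changing the graph, we may assume that $J$ is open and that its endpoints
are not values of $\Om_{ij}$ on $X\times Y$. Again without changing the graph, we
perturb $X$ so that the coordinates of its points are algebraically independent.
Then a nonzero polynomial of degree at most $D$ vanishes at $O(D^3)$ points of
$X$.

By the partitioning theorem of Guth and Katz \cite{GK}, the zero set of some such
polynomial divides $\R^3$ into $O(D^3)$ connected open cells, each containing
$O(mD^{-3})$ points of $X$. A sphere meets $O(D^2)$ cells, by stereographic
projection and Warren's bound \cite{Wa}. The boundary of the shell
$S_y=\{x\in\R^3:\Om_{ij}(x,y)\in J\}$ lies in two spheres. There are three kinds
of edges $(x,y)$.

First, $x$ may lie on the zero set or in a cell with at most two points of $X$.
There are $O(D^3)$ such $x$. By \eqref{kst} and $m\le n$, they carry
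$O(D^3n^{2/3}+n)=O((mn)^{3/4}+n)$ edges.

Second, the cell of $x$ may have at least three points and be contained in $S_y$.
At most two $y$ do this for a given cell, which gives at most $2m$ edges.

In the remaining case the boundary of $S_y$ meets the cell $O$ of $x$. Let $n_O$
be the number of $y$ with this property, so that $\sum_On_O\lesssim nD^2$. By
\eqref{kst}, the number of these edges is
\[
\lesssim\sum_O\big(mD^{-3}n_O^{2/3}+n_O\big)
\lesssim mn^{2/3}D^{-2/3}+nD^2\lesssim(mn)^{3/4}.\qedhere
\]
\end{proof}

For the pairs which are not regular we need two classical theorems.
\begin{itemize}
\item \emph{Szemer\'edi--Trotter} \cite{ST}. Given at most $m$ points in a real
projective plane or space and $2\le\lambda\le m^{1/2}$, there are
$O(m^2\lambda^{-3})$ lines containing at least $\lambda$ of the points. These
lines have $O(m^2\lambda^{-2})$ incidences with the points.
\item \emph{Beck} \cite{Be}. If every line misses at least $t$ points of a finite
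planar set $Y$, then $Y$ determines $\gtrsim t\,\#Y$ lines.
\end{itemize}

\begin{lemm}\label{lem:plane}
Let $P$ be a set of at most $m$ points in real projective $3$-space, and let
$2\le\lambda\le m^{1/2}$. Consider a family of at most $n$ planes, none repeated
more than $\nu$ times. One can attach to some members $\pi$ a line
$\ell_\pi\subset\pi$, containing at least $\lambda$ points of $P$, so that all but
$O(\nu m^3\lambda^{-3}+n\lambda)$ incidences $p\in\pi$ satisfy $p\in\ell_\pi$.
\end{lemm}

\begin{proof}
Call an incidence $p\in\pi$ \emph{broad} if at least $\lambda$ distinct lines join
$p$ to other points of $P\cap\pi$. Projecting from $p$ and applying the
Szemer\'edi--Trotter theorem, we see that $p$ has $O(\nu m^2\lambda^{-3})$ broad
incidences.

For fixed $\pi$, let $Y$ be the set of points whose incidence with $\pi$ is not
broad. It determines at most $\lambda\,\#Y$ lines. By Beck's theorem, all but
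$O(\lambda)$ points of $Y$ lie on one line. We take this line as $\ell_\pi$ if it
contains at least $\lambda$ points of $P$. If it does not, then
$\#Y\lesssim\lambda$.
\end{proof}

The last lemma holds for every pair $\{i,j\}$.

\begin{lemm}\label{lem:l8}
Let $J_\tau$ be disjoint intervals of length less than $\eps_0$. For $f,g\ge0$,
put
\[
R(\zeta,\tau)=\sum_{x:\ \Om_{ik}(x,\zeta)\in J_\tau}f(x)g(-\zeta-x).
\]
Then $\|R\|_{\ell^8_{\zeta,\tau}}\lesssim\|f\|_{\ell^2}\|g\|_{\ell^2}$.
\end{lemm}

\begin{proof}
Fix $(\zeta,\tau)$ with $R>0$, and normalize the terms of the sum to a probability
measure $\mathbb P$ in $x$. Let $H$ be an affine subspace of least dimension such
that $\mathbb P(H)\ge4^{\dim H-3}$. Every proper affine subspace of $H$ has
measure at most $\mathbb P(H)/4$. Hence four independent samples have affine hull
exactly $H$ with probability $\gtrsim1$. Let $\mathcal S$ be the set of such
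quadruples. By the Cauchy--Schwarz inequality,
\[
R(\zeta,\tau)^8\lesssim\sum_{(x_l),(x_l')\in\mathcal S}\
\prod_{l=1}^4f(x_l)^2g(-\zeta-x_l')^2 .
\]
It remains to see that the eight points $x_l$, $-\zeta-x'_l$ determine
$(\zeta,\tau)$. They determine $H$ and $\zeta+H$. So if $\zeta$ and $\zeta'$ give
the same eight points, then $\zeta-\zeta'$ is parallel to $H$. It is also
orthogonal to $H$ by Lemma~\ref{lem:orth}~(i) with $q=1$. Thus $\zeta=\zeta'$, and
$\tau$ is then determined by $\Om_{ik}(x_1,\zeta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bil}}

We may assume that $M$ is large and that all functions are nonnegative and
finitely supported. Divide each interval $[\tau,\tau+1)$ into $O(1)$ intervals of
length less than $\eps_0$. Rename the resulting $O(M)$ intervals $J_\tau$, and let
$\Gamma_\tau$ be the set of triples $(\xi_1,\xi_2,\xi_3)$ with sum zero and
$\Om\in J_\tau$. By duality, we must show that
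\begin{equation}\label{goal}
\sum_\tau\sum_{\Gamma_\tau}f_1^\tau(\xi_1)f_2^\tau(\xi_2)f_3^\tau(\xi_3)
\lesssim M^{1-\delta}.
\end{equation}
Here $\|f_l^\tau\|_{\ell^2}\le1$, and $f_i^\tau=f$ and $f_j^\tau=g$ do not depend
on $\tau$.

List the support of $f_l^\tau$ in decreasing order of the values. For dyadic $n$,
let $A_l^\tau(n)$ be the block of points in positions $n,\dots,2n-1$. Then
\[
\#A_l^\tau(n)\le n,\qquad
f_l^\tau\le n^{-1/2}b_l^\tau(n)\ \text{ on }A_l^\tau(n),\qquad
\sum_nb_l^\tau(n)^2\lesssim1
\]
for suitable numbers $b_l^\tau(n)$. For $l=i,j$ these objects do not depend on
$\tau$. We split \eqref{goal} according to the blocks $A_l^\tau(n_l)$ containing
$\xi_l$. Fix a dyadic $K\sim M^{1/8}$, and let $\rho=M^{1/1000}$.

\medskip
\noindent\underline{Step 1: small blocks.}
The restriction of $f$ to the blocks with $n_i<K$ has $\ell^1$ norm at most
$K^{1/2}$. By the Cauchy--Schwarz and Young inequalities, these blocks contribute
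$O((MK)^{1/2})$. The same holds for $n_j<K$. The blocks with $n_k<K$ contain
$O(MK)$ pairs $(\xi_k,\tau)$, so they contribute $O((MK)^{7/8})$ by
Lemma~\ref{lem:l8}. From now on $n_1,n_2,n_3\ge K$.

\medskip
\noindent\underline{Step 2: cylinders.}
This step is needed only if $\si_1+\si_2=0$, which we assume here. Triples with
$\xi_3=0$ have $\Om=0$ and contribute at most $1$, so we discard them. We treat
the pair $\{1,3\}$; the pair $\{2,3\}$ is symmetric. Write $x=\xi_1$,
$\eta=\xi_3$, and $y=x+\eta=-\xi_2$. Then
\[
\Om=2\si_2\,x\cdot\eta+(\si_2+\si_3)|\eta|^2 .
\]
For fixed $\eta$ and $\tau$, the points $x$ with $\Om\in J_\tau$, if there are
any, are exactly the lattice points of a plane $\pi_\tau(\eta)$ orthogonal to
$\eta$. All $\eta$ giving the same plane are collinear. By
Lemma~\ref{lem:orth}~(ii) with $q=1$, a given plane arises from at most two $\eta$
for each $\tau$. By the same lemma with $q\sim M^{1/2}$, it arises from
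$O(M^{1/2})$ pairs $(\tau,\eta)$.

Suppose that for each $\tau$ and all dyadic $a,c\ge K$ we are given some triples
of $\Gamma_\tau$ with $x\in A_1^\tau(a)$ and $\eta\in A_3^\tau(c)$, each labelled
by a line $\ell$ such that $x\in\ell\subset\pi_\tau(\eta)$. For fixed
$(\tau,a,c)$, let $a_\ell$ and $c_\ell$ be the numbers of distinct $x$ and $\eta$
in the triples labelled $\ell$. We call the family \emph{cylindrical} if, for
every $(\tau,a,c)$ and $h=\min\{a,c\}$,
\begin{equation}\label{cyl}
\#\{\text{labels}\}\lesssim h^{2/3},\qquad
\sum_\ell a_\ell\lesssim h^{1/15}a,\qquad
\sum_\ell c_\ell\lesssim h^{1/15}c .
\end{equation}
We claim that \emph{a cylindrical family contributes $O(MK^{-1/20})$ to
\eqref{goal}.}

Since $\eta\perp\ell$, the point $x$ is the orthogonal projection of $y$ onto
$\ell$. Hence distinct triples with the same $y$ have distinct labels. Fix
$(\tau,a,c)$ with a label $\ell$, and $(\tau',a',c')$ with a label $\ell'\ne\ell$.
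We count the pairs of triples $(x,\eta)$, $(x',\eta')$ with these labels and the
same $y$.

Suppose that $\ell$ and $\ell'$ are not parallel, and fix $\eta$. Then $y$ lies on
the line $\ell+\eta$, on which $\eta'$ is an injective affine function of $y$. All
possible $\eta'$ satisfy $\Om_{13}(x_0,\eta')\in J_{\tau'}$ for a fixed lattice
point $x_0\in\ell'$. By Lemma~\ref{lem:orth}~(ii) there are at most two of them.

Suppose that $\ell$ and $\ell'$ are parallel, and fix $x$. Then $x'$ is
determined, and $x-x'$ is a nonzero vector orthogonal to $\ell$. The difference of
two possible $y$ is orthogonal to $\ell$, and also to $x-x'$ by
Lemma~\ref{lem:orth}~(i) for $\Om_{21}$. So the possible $y$ are collinear, and
there are at most two of them.

By symmetry, the number of pairs is in both cases at most
$2\min\{c_\ell,c'_{\ell'}\}+2\min\{a_\ell,a'_{\ell'}\}$. If $c\le c'$, then
\eqref{cyl} gives
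\[
\sum_{\ell,\ell'}\min\{c_\ell,c'_{\ell'}\}
\lesssim(h'^{2/3}h^{1/15}c)^{3/5}(h^{2/3}h'^{1/15}c')^{2/5}
\le(aa')^{9/20}c^{3/5}c'^{2/5}.
\]
Dividing by $(aca'c')^{1/2}$ leaves $(aa')^{-1/20}(c/c')^{1/10}$. We multiply by
the four coefficients $b$, sum over $a,a'\ge K$, and apply Schur's test in $c,c'$.
The result is $O(K^{-1/10})$. The terms $\min\{a_\ell,a'_{\ell'}\}$ are treated
in the same way, with $a$ and $c$ interchanged.

Let $G_\tau(y)$ be the sum of $f_1^\tau(x)f_3^\tau(\eta)$ over the triples of the
family with given $\tau$ and $y$. We have proved that
\[
\langle G_\tau,G_{\tau'}\rangle\le e_\tau\1_{\tau=\tau'}+O(K^{-1/10}),\qquad
e_\tau:=\sum_{\Gamma_\tau}f_1^\tau(x)^2f_3^\tau(\eta)^2\le1 .
\]
If $k\ne2$, the contribution to \eqref{goal} is at most
$\|\sum_\tau G_\tau\|_{\ell^2}$. If $k=2$, it is at most
$\sum_\tau\|G_\tau\|_{\ell^2}$, and in this case $\sum_\tau e_\tau\le1$. Both
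quantities are $O(M^{1/2}+MK^{-1/20})$, which proves the claim.

\medskip
\noindent\underline{Step 3: blocks of different sizes.}
Let $m\le n\le r$ be the numbers $n_1,n_2,n_3$ in increasing order, and suppose
that $r\ge\rho m$. Fix $\tau$. We count the triples by means of the two smaller
blocks. Apart from cylindrical families, their number is
\begin{equation}\label{count}
\lesssim(mn)^{3/4}+m^{19/40}n .
\end{equation}
For a regular pair this is Lemma~\ref{lem:reg} with $M=1$. Otherwise, say, the two
blocks are $A_1^\tau(a)$ and $A_3^\tau(c)$. Put
$\lambda=\max\{m^{3/4}n^{-1/4},m^{19/40}\}$.

If $a\le c$, we apply Lemma~\ref{lem:plane} to the points $A_1^\tau(a)$ and the
planes $\pi_\tau(\eta)$, $\eta\in A_3^\tau(c)$. The number of exceptional
incidences is bounded by \eqref{count}. We label the others by $\ell_\pi$. Each
$\eta$ has at most one label, so $\sum c_\ell\le c$. By the Szemer\'edi--Trotter
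theorem there are $O(m^{23/40})$ labels, and $\sum a_\ell\lesssim m^{1/20}a$. Thus
\eqref{cyl} holds.

If $c<a$, we use the projective dual of Lemma~\ref{lem:plane}. It attaches to each
$x$ at most one line through $x$, contained in at least $\lambda$ of the planes.
The same bounds follow with $a$ and $c$ interchanged, since each plane arises at
most twice.

Dividing \eqref{count} by $(mnr)^{1/2}$, we get
\[
(m/r)^{1/4}(n/r)^{1/4}+m^{-1/40}(n/r)^{1/2}.
\]
We sum first over $K\le m\le r/\rho$, and then over $n\le r$ by Schur's test.
After summing over $\tau$, the contribution is
$O(M\rho^{-1/4}+MK^{-1/40})$.

\medskip
\noindent\underline{Step 4: blocks of comparable sizes.}
Finally, let $r<\rho m$. The blocks $A_i(n_i)$ and $A_j(n_j)$ do not depend on
$\tau$, so we count the triples for all $\tau$ at once. Apart from a cylindrical
family, their number is
\begin{equation}\label{count2}
\lesssim MK^{-1/40}r^{3/2}.
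\end{equation}
If $\{i,j\}$ is regular, Lemma~\ref{lem:reg} and the trivial bound give
\[
M^{3/4}r^{3/2}+\min\{M^{3/2}r,r^2\}\lesssim M^{3/4}r^{3/2}.
\]
Otherwise, say, the blocks are $A_1(a)$ and $A_3(c)$. We apply
Lemma~\ref{lem:plane} to $A_1(a)$ and to all $O(Mc)$ planes $\pi_\tau(\eta)$, with
$\nu\lesssim M^{1/2}$ and $\lambda=a^{1/2}K^{-1/40}$. The number of exceptional
incidences is
\[
\lesssim M^{1/2}K^{3/40}a^{3/2}+MK^{-1/40}ca^{1/2},
\]
which is bounded by \eqref{count2}. Since $\lambda\ge a^{19/40}$ and
$a\le\rho h\le h^{11/10}$, the remaining incidences satisfy \eqref{cyl} for each
$\tau$, as in Step 3.

Each triple has weight $O(\rho^{3/2}r^{-3/2}b_i(n_i)b_j(n_j))$, and the three
sizes agree up to a factor $\rho$. Hence the contribution is
$O(MK^{-1/40}\rho^2)$.

Steps 1--4 prove \eqref{goal} with $\delta=1/4000$.\qed

\section{Trilinear estimates}\label{sec:tri}

In this section $\widetilde\kappa\ne0$ and $0<T\le1$. The scalar functions $u_l$
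are supported in $0\le t<T$ and satisfy $\|u_l\|_{Y^0_{\si_l}}\le1$. We put
\[
\Lambda=\Big|\int_\R\int_{\T^d}u_1u_2u_3\,dx\,dt\Big|.
\]

\begin{prop}\label{prop:3d}
Let $d\le3$, and let the $u_l$ have bounded frequency supports. Then
$\Lambda\lesssim T^{\delta/4}$, uniformly in the supports.
\end{prop}

\begin{proof}
Let $v_l=Q_{M_l}u_l$, and choose $\{i,j,k\}=\{1,2,3\}$ with $M_k\ge M_i,M_j$. For
$p\in\Z$, let $F_{l,p}(\xi)$ be the $L^2_\tau$ norm of the space-time Fourier
transform of $v_l$ over $p\le\tau+\si_l|\xi|^2<p+1$. In $\int v_1v_2v_3$ the three
modulations add up to $\Om$, so that $|\Om|\lesssim M_k$. Let $B_\tau^{p,p'}$ be
the function in Theorem~\ref{thm:bil} with $(f,g)=(F_{i,p},F_{j,p'})$. Then
\[
\Big|\int v_1v_2v_3\Big|\lesssim\sum_{p,p'}\sum_{|\tau|\lesssim M_k}\sum_{|e|\le2}
\langle B_\tau^{p,p'},F_{k,\tau-p-p'+e}\rangle .
\]
Using the theorem both for $M=1$ and for $M\sim M_k$, we have
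\[
\sum_{|\tau|\lesssim M_k}\|B_\tau^{p,p'}\|_{\ell^2}^2
\lesssim M_k^{1-\delta}\|F_{i,p}\|_{\ell^2}^2\|F_{j,p'}\|_{\ell^2}^2 .
\]
The Cauchy--Schwarz inequality in $\tau$, and then in $p$ and $p'$, gives
\[
\Big|\int v_1v_2v_3\Big|\lesssim M_k^{-\delta/2}
\prod_{l=1}^3M_l^{1/2}\|v_l\|_{L^2_{t,x}} .
\]
By \eqref{mod} and the time support,
$M_l^{1/2}\|v_l\|_{L^2_{t,x}}\lesssim\min\{1,(M_lT)^{1/2}\}$. The right-hand side
is therefore $O(M_k^{-\delta/4}T^{\delta/4})$, which is summable over
$M_1,M_2,M_3$.
\end{proof}

\begin{prop}\label{prop:dy}
Let $d\ge3$, and let $u_l$ have frequencies $\langle\xi\rangle\sim N_l$. Put
$N=\max N_l$ and $L=\min N_l$. Then
\begin{equation}\label{crude}
N_3\Lambda\lesssim T^{1/2}L^{s_c+2}.
\end{equation}
If $d\ge5$ or $N_1\not\sim N_2$, then, for some $\theta>0$,
\begin{equation}\label{fine}
N_3\Lambda\lesssim L^{s_c}\omega,\qquad \omega=\Big(\frac LN+\frac1L\Big)^\theta .
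\end{equation}
\end{prop}

\begin{proof}
\underline{The case $N_1\not\sim N_2$.}
Say $N_1\ll N_2\sim N_3$. Since $\si_2+\si_3\ne0$, we have $|\Om|\sim N^2$. Insert
$Q_{<M}+Q_{\ge M}$ on each factor, where $M$ is a small multiple of $N^2$. The term
with three low modulations vanishes. In every other term, one factor has
$L^2_{t,x}$ norm $O(N^{-1})$ by \eqref{mod}. We bound the product of the other two
by \eqref{HL}, or by \eqref{HH} if they are $u_2$ and $u_3$. This proves
\eqref{fine}. If we place those two factors in $L^2_t$ and $L^\infty_t$ instead,
and apply Bernstein's inequality to $u_1$, we obtain \eqref{crude}.

\smallskip
\noindent\underline{The case $N_1\sim N_2$.}
Now $N_3\sim L$, and \eqref{crude} follows from the H\"older and Bernstein
inequalities. Let $d\ge5$, so that \eqref{str} holds for $p=3$ and $p=4$. If
$L\sim N$, three $L^3$ estimates give $\Lambda\lesssim L^{s_c-1}$, which is
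\eqref{fine}.

Suppose that $L\ll N$, and partition $\Z^d$ into cubes $C$ of side $L$. The
function $P_Cu_1$ interacts only with $P_{C^*}u_2$, where $C^*$ is a fixed
enlargement of $-C$. The cubes $C^*$ have bounded overlap. By the Cauchy--Schwarz
inequality in $C$, it suffices to prove \eqref{fine} when $u_1$ and $u_2$ have
frequencies in $C$ and $C^*$.

Insert $Q_{<M}+Q_{\ge M}$ with $M=L^{3/2}N^{1/2}$. If some factor has high
modulation, we use \eqref{mod} for it and the $L^4$ estimate for the other two.
The result is
\[
M^{-1/2}L^{s_c}=L^{s_c-1}(L/N)^{1/4}.
\]
In the remaining term we have $|\Om|\lesssim M\ll N^2$. This is impossible unless
$\si_1+\si_2=0$. In that case $\Om=2\si_2\,\xi_C\cdot\xi_3+O(L^2)$, where $\xi_C$
is the center of $C$ and $|\xi_C|\sim N$. Hence $\xi_3$ lies in a slab of width
$O(W)$, where $W=\max\{1,M/N\}$ and $W/L\le(L/N)^{1/2}+1/L$. We use three $L^3$
estimates, with the slab improvement for $u_3$, and obtain
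$L^{s_c-1}(W/L)^\theta$. This proves \eqref{fine}.
\end{proof}

\section{Proof of the well-posedness}\label{sec:wp}

For $U=(u,v,w)$, write the Duhamel formulation of \eqref{sys} as
$U=U^0+\NN(U,U)$. Here $U^0$ is the free solution, and $\NN$ is symmetric and
real bilinear. We abbreviate $X^s=X^s([0,T))$, where $0<T\le1$.

\begin{prop}\label{prop:nl}
Let $\widetilde\kappa\ne0$.
\begin{enumerate}
\item[(i)] If $d=3$ and $s\ge1$, then, for some $\eps>0$,
\[
\|\NN(U,U')\|_{X^s}\lesssim
T^\eps\big(\|U\|_{X^s}\|U'\|_{X^1}+\|U\|_{X^1}\|U'\|_{X^s}\big).
\]
\item[(ii)] If $d\ge5$ and $s=s_c$, then, for dyadic $K\ge1$,
\begin{align*}
\|\NN(U,U')\|_{X^s}&\lesssim\|U\|_{X^s}\|U'\|_{X^s},\\
\|\NN(P_{\le K}U,U')\|_{X^s}&\lesssim T^{1/4}K\|U\|_{X^s}\|U'\|_{X^s}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{dual}, each of the three equations leads to integrals
$\int_0^T\!\int u_1u_2\,\partial u_3$. Here $\partial$ is a spatial derivative, and
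$u_1,u_2,u_3$ are components of $u,\overline v,\overline w$, except that one of
them is replaced by a test function in $Y^{-s}_{\si_l}$. We decompose each factor
dyadically. The two largest frequencies are comparable.

(i) For the terms with $N_1\sim N_2$, we sum over $N_3$ inside the integral and
then apply Proposition~\ref{prop:3d}. This gives
\[
T^{\delta/4}\sum_{N_1\sim N_2}\|P_{N_1}u_1\|_{Y^0}\|P_{N_2}u_2\|_{Y^0}
\|P_{\lesssim N_1}\partial u_3\|_{Y^0}.
\]
If $u_3$ is not the test function, the last factor is $O(\|u_3\|_{Y^1})$. If it
is, the last factor is $O(N_1^{1+s}\|u_3\|_{Y^{-s}})$. In both cases the
Cauchy--Schwarz inequality gives the claim.

For $N_1\not\sim N_2$, a weighted geometric mean of \eqref{crude} and \eqref{fine}
gives the bound $T^{1/16}L^{3/4}$. If the test function has frequency comparable
to $N$, we are left with the summable factor $L^{-1/4}$. Otherwise we are left
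with $L^{3/4+s}N^{-1-s}$, which is also summable.

(ii) We use \eqref{fine}. If the test function has frequency comparable to $N$,
the Sobolev weights leave the factor $\omega$. Since
$\sum_{L\le N}\omega^2\lesssim1$, we can apply the Cauchy--Schwarz inequality in
$L$ and then in $N$. Otherwise the weights leave the summable factor
$(L/N)^{2s}$. In the second estimate we have $L\lesssim K$, so the geometric mean
of \eqref{crude} and \eqref{fine} is $O(T^{1/4}KL^{s_c}\omega^{1/2})$. The same
summation applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), Proposition~\ref{prop:nl}~(i) with $s=1$ shows that
$U\mapsto U^0+\NN(U,U)$ is a contraction on a ball of $X^1$, for $T$ depending
only on the norm of the data. It also gives uniqueness in $X^1$.

In case (ii) we argue as in \cite{HTT}. Let $r>0$ be small in terms of the
constants in Proposition~\ref{prop:nl}. Choose $K$ so that
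$\|P_{>K}U^0\|_{X^s}\le r$ for $T=1$, and put $V=P_{\le K}U^0$. Then choose $T$ so
that $T^{1/4}K(1+\|U^0\|_{X^s})^2\le r^2$. For any free solution $\widetilde U^0$
within distance $r$ of $U^0$, the map
\[
W\longmapsto(\widetilde U^0-V)+\NN(V+W,V+W)
\]
sends the ball $\|W\|_{X^s}\le3r$ into itself, with Lipschitz constant $O(r)$. Its
fixed point gives the solution $V+W$.

If $U,U'\in X^s$ are solutions with the same data, then
$U-U'=\NN(U+U',U-U')$. Since $P_{>K}(U+U')\to0$ in $X^s$ as $K\to\infty$, the two
estimates in Proposition~\ref{prop:nl}~(ii) give $U=U'$ on a short interval.
Uniqueness follows by continuation.

In both cases the contraction is a polynomial map, so its fixed point depends
analytically on the data.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gwp}]
The hypotheses imply $\widetilde\kappa\ne0$. By Proposition~\ref{prop:nl}~(i),
higher regularity persists as long as the $\HH^1$ solution exists. Hence, by
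approximation, $\HH^1$ solutions conserve the quantities (see \cite{HKO})
\begin{align*}
Q&=2\|u\|_{L^2}^2+\|v\|_{L^2}^2+\|w\|_{L^2}^2,\\
H&=\alpha\|\nabla u\|_{L^2}^2+\beta\|\nabla v\|_{L^2}^2+\gamma\|\nabla w\|_{L^2}^2
+2\operatorname{Re}(w,\nabla(u\cdot\overline v))_{L^2}.
\end{align*}
The embedding $H^1(\T^3)\subset L^4(\T^3)$ gives
$\|U\|_{\HH^1}^2\lesssim Q+|H|+\|U\|_{\HH^1}^3$. By continuity, small solutions
stay small, and Theorem~\ref{thm:main}~(i) can be iterated.
\end{proof}

\section{Failure of smoothness}\label{sec:ip}

We take data $(fe_1,ge_1,0)$, where $e_1=(1,0,\dots,0)$ and $f,g$ are
trigonometric polynomials. Put
$F(t)=e^{it\alpha\Delta}f\;\overline{e^{it\beta\Delta}g}$. The quadratic term in
the expansion of $w$ is
\[
w^{(2)}(t)=-i\int_0^te^{i(t-t')\gamma\Delta}\nabla F(t')\,dt' .
\]

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Sufficiency follows from Theorem~\ref{thm:main} and \cite{HKO}. Conversely, a
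$C^2$ flow map implies $\|w^{(2)}(t)\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^s}$ for all
small $t$.

Let $f$ and $\overline g$ have Fourier coefficients $\1_{[N,2N]^d}$, and let $t$ be
a small multiple of $N^{-2}$. The ratio of the two sides is then
$\gtrsim N^{s_c-s}$, so $s\ge s_c$.

Next we use the resonance found in \cite{HKO}. For frequencies on the first
coordinate axis, $\Om$ is a binary quadratic form. Since $\mu\le0$ and
$\widetilde\kappa\ne0$, it vanishes on a line on which no $\xi_l$ is identically
zero. Dirichlet's theorem gives integer triples with $|\Om|\lesssim1$ and
$|\xi_l|\sim N$, for arbitrarily large $N$. Take $f=e^{i\xi_1\cdot x}$,
$\overline g=e^{i\xi_2\cdot x}$, and a small fixed $t$. The ratio is
$\gtrsim N^{1-s}$, so $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Pair the cubic term in the expansion of $u(t)$ with $e^{it\alpha\Delta}fe_1$. The
result is
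\[
\mathcal J(t)=\int_0^t\!\!\int_0^{t'}
\big(e^{i(t'-t'')\gamma\Delta}\Delta F(t''),F(t')\big)_{L^2}\,dt''\,dt' .
\]
A $C^3$ flow map therefore implies, for some integer $m\geq1$,
\begin{equation}\label{C3}
\sup_{0\le t\le1/m}|\mathcal J(t)|\le m(\|f\|_{L^2}+\|g\|_{L^2})^4
\quad\text{for all }f,g .
\end{equation}

Let $\alpha/\beta=p/q$ with nonzero integers $p,q$. Since $\mu>0$, we have
$p\ne q$. Let $f$ and $g$ have Fourier coefficients $N^{-1}$ on the discs of radius
$N/4$ centered at $qNe_1$ and $pNe_1$, respectively. Then
$\|f\|_{L^2}\sim\|g\|_{L^2}\sim1$.

Below, $\xi$ and $\xi'$ run over the first disc, and $\xi-\zeta$ and $\xi'-\zeta$
over the second. There are $O(N^6)$ such triples $(\zeta,\xi,\xi')$, and
$|\zeta|\sim N$. Put $\Om=\alpha|\xi|^2-\beta|\xi-\zeta|^2-\gamma|\zeta|^2$, and
define $\Om'$ in the same way with $\xi'$. Because $\mu>0$, the form $\Om$ is
definite, so $|\Om|\sim|\Om'|\sim N^2$. Up to a positive constant factor,
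integration in $t''$ gives
\[
\mathcal J(t)=N^{-4}\sum_{\zeta,\xi,\xi'}\frac{|\zeta|^2}{i\Om}
\int_0^t\big(e^{it'(\Om'-\Om)}-e^{it'\Om'}\big)\,dt' .
\]
The second exponential contributes $O(1)$. In the first we replace $|\Om|^{-1}$ by
$(\Om\Om')^{-1/2}$. These differ by $O(N^{-4}|\Om-\Om'|)$, so the error is again
$O(1)$. Thus
\[
|\mathcal J(t)|+1\gtrsim N^{-2}\sum_\zeta\int_0^t
\Big|\sum_\xi|\Om|^{-1/2}e^{-it'\Om}\Big|^2dt'
\gtrsim tN^{-4}\,\#\{(\zeta,\xi,\xi'):\Om=\Om'\}.
\]
For the last inequality, note that the integrand is even in $t'$, and insert the
weight $(1-|t'|/t)_+$, whose Fourier transform is nonnegative.

Now take $\xi=qX-h$, $\xi'=qX+h$, and $\zeta=qX-pY$. Here $X,Y,h\in\Z^2$ satisfy
$|X-Ne_1|,\,|Y-Ne_1|,\,|h|\le cN$, with $c=c(p,q)$ small. Then
$\Om'-\Om=4\alpha q\,h\cdot(X-Y)$. Summing over the primitive direction $h_0$ of
$h$, we see that the number of solutions of $h\cdot(X-Y)=0$ is
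\[
\gtrsim N^2\sum_{\substack{h_0\text{ primitive}\\ |h_0|\le cN/4}}
\frac{N^2}{|h_0|^2}\gtrsim N^4\log N .
\]
This contradicts \eqref{C3}.

Finally, for fixed $m$, the coefficients in $\{\mu>0\}$ satisfying \eqref{C3} form
a relatively closed set. It contains no point with $\alpha/\beta$ rational, so it
is nowhere dense. The union of these sets over $m$ is therefore meagre.
\end{proof}

\end{document}
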